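# Force-induced unfolding of a homopolymer on Sierpinski gaskets of every dimension: order of the transition and reentrance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a self-attracting self-avoiding walk pulled by a force on the $d$-dimensional Sierpinski gasket, with an energy cost $\Delta$ for folds. Marenduzzo, Maritan and Seno treated $d=3$ with folds forbidden, and found a second order transition and no reentrance. We prove that for the ordinary walk ($\Delta=0$) on the same lattice the phase boundary *is* reentrant. For every $\Delta$ the transition in $d=3$ is continuous along the whole boundary, and we compute its log-periodic amplitude. In even $d$ there is no transition. In odd $d\ge5$ the transition is first order along the whole boundary when folds are forbidden. For small $\Delta>0$ and low temperature it is continuous, with exponent $D_f-1$, however large the fractal dimension $D_f$.

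PACS: 64.60.Cn, 87.15.-v, 05.10.Cc

Single molecule experiments show that a compact polymer withstands a pulling force up to a threshold and then unravels [1,2]. Mean field theory balances the free energy of a globule against that of a stretched chain. It predicts a first order transition [3] and a critical force which initially grows with temperature, that is, a reentrant boundary [4]. Numerical work on Euclidean lattices supports a first order transition in three dimensions and a continuous one in two [5,6].

Marenduzzo, Maritan and Seno [7] tested these predictions on the three-dimensional Sierpinski gasket, using the recursions of Dhar and Vannimenus [8]. By numerical iteration and a low temperature truncation they obtained a second order transition and no reentrance. Their walks must leave an elementary tetrahedron after one step in it. Ref. [6] later announced, without details, that on a family of gaskets the transition becomes first order once the fractal dimension exceeds 2. At zero force, studies of individual lattices have found a collapse for cells with 4 or 6 corners and none for 5 [8,9], and Hamiltonian walks show a similar dependence on parity [10].

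In this work we give proofs for gaskets of every dimension, and we remove the restriction on the walks. The restriction turns out to decide both the reentrance in $d=3$ and the order of the transition in higher dimensions. In particular, fractal dimension alone does not determine the order.

A cell of order 0 is a unit simplex with $n=d+1\ge3$ corners, all joined by bonds. A cell of order $r+1$ consists of $n$ subcells of order $r$. Any two subcells share one corner, and the remaining, outer corner of each is a corner of the large cell. The gasket is an increasing union of cells with a common corner at the origin, and $D_f=\log_2 n$.

A self-avoiding walk of $N$ steps starts at the origin. A *contact* is a bond which joins two visited sites and is not a step. A *fold* is a pair of consecutive steps in the same cell of order 0. With $\beta=1/T$, each contact has weight $w=e^{\beta\epsilon}$, $\epsilon>0$, and each fold has weight $\kappa=e^{-\beta\Delta}$, $0\le\Delta\le\infty$. A force $f\ge0$ along an edge of the gasket contributes $e^{\beta fx}$, where $x$ is the elongation. The model of Ref. [7] is $d=3$, $\Delta=\infty$.

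Let $Z_N$ be the partition function and $F=-T\lim N^{-1}\log Z_N$. The elongation per step is $\ell=-\partial F/\partial f$, with either one-sided derivative at a kink. The critical force $f_c(T)$ is the largest force at which $F$ keeps its zero force value. Our results are as follows.

**(A)** *For even $d$, $f_c(T)=0$ for all $T$ and $\Delta$.*

**(B)** *Let $d=3$, with any $\Delta$ and any $T$ such that $f_c(T)>0$. As $s=\beta(f-f_c)\downarrow0$,*
$$\ell=\frac{s}{2\rho}\,[\Psi(\log_2 s)+o(1)].\tag{1}$$
*Here $\rho>0$ depends on the parameters. The function $\Psi$, determined by Eq. (11), does not. It is positive, has period 1 and is not constant.*

**(C)** *For $d=3$ and $\Delta=0$ the boundary is reentrant. As $T\to0$, $f_c(T)/T\to\sigma\simeq0.259$, while $f_c(T)=0$ for all large $T$.*

**(D)** *For odd $d\ge5$ and $\Delta=\infty$, $\ell$ jumps at $f_c$ at every $T$ such that $f_c(T)>0$. As $T\to0$ the jump tends to 1 and*
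$$f_c(T)=(d-1)\epsilon+\frac{2\log c_n}{d(d+1)}\,T+O(Te^{-2\epsilon/T}),\tag{2}$$
*where $c_n>1$ is the integer defined after Eq. (5).*

**(E)** *For odd $d\ge5$, $0<\Delta\le\epsilon/(2n)$ and small $T$, we have $f_c(T)>0$ and*
$$\ell\asymp(f-f_c)^{D_f-1}\qquad(f\downarrow f_c).\tag{3}$$

The symbol $\asymp$ means that the ratio is bounded above and below by positive constants. Constants $C,c$ may depend on the parameters of the model but not on $r$. Constants $K$ depend only on $d$. A prime on a generating function denotes the next order.

We begin with the generating functions at zero force, giving each step a fugacity $z$. In a cell crossed by the walk, the steps form $k\le p=\lfloor n/2\rfloor$ disjoint strands, which end at $2k$ corners called *legs*. Every other corner is empty (E), visited by a strand of the cell (V), or occupied from outside (O). Keeping track of visited corners goes back to the treatment of the non-interacting walk in Ref. [11].

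Let $W_k^{(r)}$ be the array of total weights, indexed by these states, for a prescribed pairing of the legs. Let $g_k^{(r)}$ be its entry with all states E. Then $g_k^{(0)}=z^kw^{2k(k-1)}$, and we set $g_0=1$. Corners which are not legs are glued by the matrix $J$ whose nonzero entries are $J_{EE}=J_{VO}=J_{OV}=1$. For $r\ge1$ a cell without steps has weight $e\otimes\dots\otimes e$, where $e=(1,0,1)$ in the basis (E,V,O).

A *diagram* is a symmetric $n\times n$ matrix $S$ of zeros and ones. We put $S_{ij}=1$ if the corner shared by subcells $i,j$ is a leg of both, and $S_{ii}=1$ if the outer corner of $i$ is a leg. The row sums $2k_i$ are even and the trace is $2k$. Let $P_k(g)$ be the sum over diagrams of $\prod_i g_{k_i}$, each multiplied by the number of pairings inside the subcells that give the prescribed strands and no loop. For $z\le1$ and $r\ge1$,
$$P_k(g)\le g_k'\le CP_k(g).\tag{4}$$
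The lower bound holds for all $z$ and $r$, and is an equality when $\Delta=\infty$.

The upper bound holds because every entry of $W_k$ is at most $Cg_k$. Indeed, changing O to E loses at most $d$ contacts. A V corner can be cut out of its strand, since its two neighbours on the strand are adjacent. This map is at most $d^2$ to one and loses at most a factor $w^d$.

Keeping single diagrams gives
$$g_1'\ge g_1^2,\qquad g_1'\ge g_k^{2k+1}\ \ (2k<n),\qquad g_p'\ge c_ng_p^n,\qquad g_1'\ge g_p^2g_1^{n-2},\tag{5}$$
the last two for even $n$. The first comes from the *direct* diagram, with only two nonempty subcells. The second comes from an Euler trail of the complete graph on $2k+1$ subcells with one edge removed. In the third, $c_n\ge1$ counts the decompositions of the complete graph on $n$ vertices into $p$ trails with prescribed pairs of ends. In the fourth, the two subcells with outer legs are joined to each other and to all the rest. We write $g^*=c_n^{-1/(n-1)}$ and $|g|=\max_{k\ge1}g_k$.

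Every term of $P_k$ has degree at least $2k$. Hence $|g^{(r)}|\to0$ exactly for $z$ in an open interval $(0,z_0)$, and at $z_0$ we have $|g^{(r)}|\ge c$ for all $r$. By Eq. (5) and continuity, $|g^{(r)}|\le1$ for $z\le z_0$, and $g_p^{(r)}\le g^*$ if $n$ is even. Put $z=z_0e^{-\delta}$ and define
$$m(\delta)=\lim_{r\to\infty}\,-2^{-r}\log g_1^{(r)}.\tag{6}$$
The sequence is nonincreasing, by Eq. (5).

Every strand has at least $2^r$ steps, and $g_1^{(r)}\ge z^{2^r}$. So on $\delta\ge0$ the function $m$ is finite, nonnegative, concave and strictly increasing. It is continuous at 0, being an increasing function and an infimum of continuous ones. For $\delta<0$ we have $|g^{(r)}|\to\infty$. Equation (5) then gives $g_1^{(r)}>1$ eventually: if the large entry is $g_p$ with $n$ even, it grows like $e^{cn^r}$ and the last inequality applies. Thus $m<0$ there.

We claim that
$$F=T\log z_0-T\delta(f),\qquad f_c=Tm(0),\tag{7}$$
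where $\delta(f)=0$ for $\beta f\le m(0)$ and $m(\delta(f))=\beta f$ otherwise.

If $\delta<\delta(f)$, then $g_1^{(r)}e^{\beta f2^r}$ grows faster than the number $O(n^r)$ of possible lengths. For some $r$, the crossings of one fixed length therefore have total weight above 1, force included. Concatenating them along the pulled edge, and completing with straight steps, gives $Z_Nz^N\ge c$.

If $\delta>\delta(f)$, let $\underline m=\liminf-2^{-r}\log|g^{(r)}|$, so that $0<\underline m\le m$. Since $g_k'\le C|g|^4$ for $k\ge2$, we have $\underline m\ge\min(m,2\underline m)$. Hence $\underline m=m>\beta f$. A walk with steps in $j$ cells of order $r$ has $x\le j2^r$. There are at most $K^j$ choices of these cells and their corner data, and every cell except the one with the last step has weight at most $C|g^{(r)}|$. So $\sum_NZ_Nz^N$ converges, as one sees by taking $r$ large. This proves Eq. (7).

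Statement (A) is now immediate. For odd $n$ every $k\le p$ satisfies $2k<n$. At $z_0$, Eq. (5) gives $g_1^{(r+1)}\ge c^n$, so $m(0)=0$.

From now on $n=2p$. Suppose that $f_c>0$. At $z_0$, Eq. (5) gives $g_k^{(r)}\le e^{-c2^r}$ for $k<p$. Then $g_p'=c_ng_p^n+O(e^{-c2^r})$ with $c\le g_p\le g^*$, and so $g_p^{(r)}\to g^*$. Moreover, there is $\rho>0$ such that, for each $t>0$,
$$g_p^{(r)}\big|_{\delta=tn^{-r}}\longrightarrow g^*e^{-\rho t}.\tag{8}$$

To see this, let $L_j(\delta)\le Kn^j$ be the mean number of steps in $g_p^{(j)}$. For $j\le r$ and $\delta\le tn^{-r}$, $g_p^{(j)}$ is bounded below by a constant depending on $t$. The terms other than $c_ng_p^n$ therefore have relative weight $\eta_j=O(e^{-c2^j})$, and $L_{j+1}=(1-\eta_j)nL_j+O(n^j\eta_j)$. It follows that $L_r(\delta)/n^r$ tends uniformly to $\rho=\lim L_j(0)/n^j\ge L_0\prod_j(1-\eta_j)>0$. Integrating over $\delta$ gives Eq. (8).

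We now take $d=3$ and prove (B). Write $A=g_1$ and $B=g_2$, so that $g^*=22^{-1/3}$ and [8]
$$P_1=A^2+2A^3+2A^4+4A^3B+6A^2B^2,\qquad P_2=A^4+4A^3B+22B^4.\tag{9}$$
We first show that, for $z\le z_0$ and every $\Delta$,
$$A'=P_1\,[1+O(e^{-cr})],\qquad B'=P_2\,[1+O(e^{-cr})],\tag{10}$$
with constants uniform for bounded $w$.

Consider a weighted random strand across an isolated cell of order $r$. Let $\Gamma_j$ be the cell of order $j$ at a corner which is not a leg. If the strand has a step in $\Gamma_{j+1}$, it crosses $\Gamma_{j+1}$ exactly once. Condition on its steps outside $\Gamma_{j+1}$. The completions have total weight at most $CA^{(j+1)}\le C(A^{(j)})^2$, by Eqs. (4) and (9). Those given by the direct diagram have weight at least $(A^{(j)})^2$ and avoid $\Gamma_j$.

So the strand has a step in $\Gamma_1$ with probability $O(e^{-cr})$. If it has none, the corner is not visited and the states E and O have equal weight. Hence $W_1=A[ee^T+O(e^{-cr})]$. Since $e^TJe=1$, Eq. (10) follows.

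Now let $f_c>0$. By Eq. (6),
$$m(\delta)=-\log z-\sum_{r\ge0}2^{-r-1}\log\frac{A^{(r+1)}}{(A^{(r)})^2}.$$
Each logarithm differs from its value at $\delta=0$ by at most $C\min(1,4^r\delta)$, because $A^{(r)}$ has positive coefficients and degree $O(4^r)$. By Eq. (10) it equals $\log(1+6B^2)+o(1)$ as $r\to\infty$, uniformly in $\delta\ge0$. Put $\delta=t4^{-j}$ and $r=j+l$. Equation (8) and dominated convergence give $2^j[m(t4^{-j})-m(0)]\to H(2\rho t)$, where
$$H(t)=\sum_{l=-\infty}^{\infty}2^{-l-1}\log\frac{1+q}{1+qe^{-4^lt}},\qquad q=6\cdot22^{-2/3}<1.\tag{11}$$

The function $H$ is smooth, increasing and concave, and $H(4t)=2H(t)$. Its inverse therefore satisfies $(H^{-1})'(s)=s\Psi(\log_2s)$, with $\Psi$ positive and of period 1. Concave functions with a smooth limit converge locally uniformly together with their derivatives. Since $\ell=(dm/d\delta)^{-1}$, we obtain Eq. (1).

Periodic amplitudes are familiar in hierarchical models [12], but we must show that this one is not constant. If it were, then $H(t)=a\sqrt t$ with $a>0$, and this identity would extend to $\mathrm{Re}\,t>0$. Split $H=H_++H_-$ into the terms with $l\ge0$ and $l<0$. The part $H_-$ is analytic for $\mathrm{Re}\,t>\log q$, and $H_+$ has period $2\pi i$. So $H_+(t)=a\sqrt{t+2\pi i}-H_-(t+2\pi i)$ extends analytically to $t=0$. Then $a\sqrt t$ does too, which is impossible. This proves (B).

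We turn to (C), starting at high temperature. For $z\le z_0$ we have $A\le0.45$, since otherwise $A'\ge A^2+2A^3+2A^4$ would make $A$ diverge. Choose $R$ so that the errors in Eq. (10) are below 1% for $r\ge R$ and $w\le2$. Two strands in a cell of order $R$ make at most $6\cdot4^R$ mutual contacts. For $w$ near 1 this gives $B\le1.1A^2\le A/2$ at order $R$.

The condition $B\le A/2$ is preserved, since it implies
$$\frac{B'}{A'}\le\frac{4.42A^2}{1+2A+2A^2}<\frac12.$$
At $z_0$, therefore, $A=|g|\ge c$ at all large orders, and $f_c=0$.

At low temperature it is convenient to change the normalization; we do so for any $d$ and $\kappa>0$. Put
$$\zeta=zw^{d-1},\qquad\vartheta=w^{-1/2},\qquad\omega=(\zeta\kappa)^{1/2}\vartheta^d.$$
Multiply each O index by $\omega$ and each V index by $1/\omega$. This leaves $J$ and the $g_k$ unchanged, and turns $e$ into $(1,0,\omega)$. Count bonds using the coordination number $2d$. One finds that an occupied site now carries $\zeta$, a fold carries $\kappa$, and a bond with exactly one occupied end carries $\vartheta$. Factors at a corner are shared equally between its two cells. At $z_0$ we have $\zeta^p=g_p^{(0)}\le g^*$, so $\zeta\le1$.

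We write $u=Je$ and $X=W_{p-1}J$, a nonnegative $3\times3$ matrix, and let $\|\cdot\|$ denote the largest entry of an array.

For $d=3$ put $\Pi=eu^T$. In each diagram of Eq. (9), contract the corners which are not legs. For $r\ge1$ this gives the exact recursions
$$\begin{aligned}X'&=(u^TXe)^2\,\Pi+(u^TX^2e)(X\Pi+\Pi X)+2X^4+4BX^3+6B^2X^2,\\ B'&=\mathrm{tr}X^4+4B\,\mathrm{tr}X^3+22B^4.\end{aligned}\tag{12}$$
In the last three terms of $X'$ the one-strand subcells form an open chain. In the first two terms of $B'$ they form a ring.

Take $\Delta=0$ and set $\vartheta=0$ for the moment. Only fully occupied cells survive, $X$ is supported on the (V,O) block, and the terms with $\Pi$ vanish. At order 1, apart from a common power of $\zeta$, the VV, VO and OO entries of $W_1$ are 112, 88 and 64, and $B=112$. These four counts appear in Ref. [10], and can be checked on the octahedron of inner sites. The nonzero eigenvalues of $X/B$ are then $v_1,\tilde v_1=(11\pm4\sqrt7)/14$.

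Both eigenvalues stay positive, and by Eq. (12) they evolve according to
$$v'=\frac{2v^4+4v^3+6v^2}{22+4v^3+v^4+4\tilde v^3+\tilde v^4}\tag{13}$$
and the same formula with $v$ and $\tilde v$ exchanged. We have $v'<v$ because
$$22+4v^3+v^4-(2v^3+4v^2+6v)=(v^2+v-3)^2+v^2+13\ge13.$$
Hence $v_r\to0$ and $v_{r+1}/v_r^2\to3/11$. The limit $\sigma=\lim-2^{-r}\log v_r$ is thus positive and finite. Iteration by hand gives $v_2,\dots,v_5\simeq0.9506,\ 0.3996,\ 0.0567,\ 0.000912$, so $\sigma\simeq0.259$. Since $X^{(r)}$ is a polynomial in the diagonalizable matrix $X^{(1)}$, we also have $\|X^{(r)}\|\le Kv_rB^{(r)}$.

Now let $\vartheta>0$ and $z=z_0$. The value of $\zeta$ stays away from 0 as $T\to0$, since Eq. (12) drives uniformly small data to zero. Fix a large $R$. As $T\to0$, $X^{(R)}/B^{(R)}$ tends to its value at $\vartheta=0$, which is small and independent of $\zeta$. For $r\ge R$, Eq. (12) and $B\le g^*$ give $\|X'\|\le K\|X\|^2$. Therefore $m(0)\ge-2^{-R}\log(Kv_R)>0$.

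It follows that $B^{(r)}\to g^*$. In fact $B^{(r)}\ge g^*/2$ for all $r\ge R$, because Eq. (12) would keep a smaller value below $g^*/2$ forever. The spectral radius $\lambda$ of $X$ satisfies $\lambda'\ge6B^2\lambda^2$ and $\lambda\le CA$. This gives $m(0)\le-2^{-R}\log(v_R/K)$. Letting $T\to0$ and then $R\to\infty$ shows that $m(0)\to\sigma$, which proves (C).

For $n=2p\ge6$ we need to know which diagrams can dominate. Call a diagram *matching* if its only zeros are the diagonal entries of the $n-2k$ subcells without an outer leg and the entries of a perfect matching of these subcells. There are $(n-2k-1)!!$ such diagrams, each proportional to $g_{p-1}^{n-2k}g_p^{2k}$. Define $\mu(k)=k(p-k)$. Define $\nu(k)=p-k$ for $k\ge1$, and $\nu(0)=0$. Every diagram of $P_k$ satisfies
$$\sum_i\mu(k_i)\ge2\mu(k),\qquad\sum_i\nu(k_i)\ge2\nu(k).\tag{14}$$
Equality in the first holds only for the direct diagram and for the matching diagrams with $k=p-1$ or $p$. Equality in the second holds only for the direct diagram and for matching diagrams.

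For the first inequality, note that $4\sum_i\mu(k_i)=\sum_i2k_i(n-2k_i)$ is the sum of the Hamming distances between all pairs of columns of $S$. If $S_{jj}=1$ and $S_{ll}=0$, columns $j$ and $l$ differ in row $j$ or in row $l$. Their distance is even, hence at least 2. There are $2k(n-2k)$ such pairs, which gives the inequality. Equality forces columns with equal diagonal entries to coincide. The off-diagonal block of $S$ is then constant, and for $k<p$ the remaining distances all equal $2k$ or all equal $n-2k$. Setting these equal to 2 gives the stated cases.

For the second, $2\sum_i\nu(k_i)$ is the number of zeros in the nonzero rows. If no row vanishes, each of the $n-2k$ rows with $S_{ii}=0$ has at least two zeros, with equality overall only for matching diagrams. If $j\ge1$ rows vanish, the number is at least $(n-j)\max(j,2)\ge2(n-2)$. Equality then needs $k=1$ and $j\in\{2,n-2\}$. The case $j=2$ would force $2k=n-2$, that is $n=4$. The case $j=n-2$ is the direct diagram.

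We now prove (D), where $g_k'=P_k(g)$ exactly. Let $f_c>0$ and $z=z_0$. For $1\le k<p$ the rates $m_k=\liminf-2^{-r}\log g_k^{(r)}$ are positive. They are finite, as one sees from straight strands. They satisfy $2m_k\ge\min_S\sum_im_{k_i}$, with $m_0=m_p=0$. The rate $m_1$ is a true limit, and so is $m_{p-1}$, because $g_{p-1}'\ge cg_{p-1}^2$.

For $0\le a<1$ put $\chi=(1-a)\mu/(p-1)+a\nu$, so that $\chi(1)=1+a(p-2)$ and $\chi(p-1)=1$. For $2\le k\le p-2$, Eq. (14) gives $\sum_i\chi(k_i)>2\chi(k)$ for every diagram. The minimum of $m_k/\chi(k)$ cannot then be attained at such a $k$. Hence
$$m_k\ge\chi(k)\,\min\{m_1/\chi(1),\,m_{p-1}\}\qquad(1\le k<p).\tag{15}$$
The main step is to show that
$$m_1<(p-1)\,m_{p-1}.\tag{16}$$

Suppose that Eq. (16) fails. By Eq. (15) with $a=0$ and the strict cases of Eq. (14), the matching diagram dominates $P_{p-1}$. Put $y_k=(2k-1)!!\,g_k$. In these variables each diagram is multiplied by the probability that independent uniform pairings in the subcells create no loop. Call this probability $Q_k$ for a matching diagram.

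Then $y_p\to y=Q_p^{-1/(n-1)}$, and $y_{p-1}'=[Q_{p-1}y^{n-2}+o(1)]\,y_{p-1}^2$. Keeping the direct and matching diagrams of $P_1$, we find that $U=y_1/y_{p-1}^{p-1}$ obeys
$$U'\ge[1-o(1)]\,\frac{U^2+\alpha}{\gamma},\qquad\alpha=(n-3)!!\,Q_1y^2,\qquad\gamma=(h/y)^{p-1},\tag{17}$$
where $h=Q_{p-1}/Q_p$. If $4\alpha>\gamma^2$, then $U$ grows at least geometrically, and hence eventually like $e^{c2^r}$ or faster. This yields Eq. (16), a contradiction. Since $y^n\ge1/Q_p\ge h$, it is enough to prove
$$4\,(n-3)!!\,Q_1>h^{n-3}.\tag{18}$$

To bound $h$, pass from the matching diagram with $k=p-1$ to the one with $k=p$. Each of two subcells $i,j$ gains its outer corner and the corner $ij$. A uniform pairing of the enlarged set can be generated as follows. With probability $1/(n-1)$, pair the two new corners. Otherwise choose an old corner uniformly, pair it with $ij$, and pair its former partner with the outer corner.

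A new loop must pass through $ij$. This requires that an old pair is cut in both subcells, that both pairs lie on one strand, and that the two chosen corners face each other along it. Given the cut pairs, at most one of the four choices does this. Therefore
$$h\le\Big[1-\frac{(n-2)^2}{4(n-1)^2}\Big]^{-1}.$$
This is $25/21$ for $n=6$, and is always below $4/3$.

To bound $Q_1$, consider a connected multigraph on $n$ vertices with degrees $2k_i$ and $\mathcal T$ spanning trees. The probability $Q$ that uniform pairings at its vertices form a single circuit satisfies
$$Q\ge\frac{2\mathcal T}{\prod_i2k_i}.\tag{19}$$
This follows by combining three classical facts.

1. Each system of pairings can be oriented in at least two ways, and each Eulerian orientation is compatible with $\prod k_i!$ systems. So there are at least $2\prod(2k_i-1)!!/k_i!$ Eulerian orientations (compare Schrijver's bound [13]).
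2. By the BEST and matrix-tree theorems [14], each orientation has $\det L\,\prod(k_i-1)!$ Euler circuits, where $L$ is its Laplacian with one row and the corresponding column removed.
3. The symmetric part of $L$ is half the reduced Laplacian of the undirected graph. A real matrix with positive definite symmetric part has determinant at least that of its symmetric part (Ostrowski–Taussky [15]). So $\det L\ge2^{1-n}\mathcal T$.

Each unoriented circuit is counted twice, and Eq. (19) results.

For $Q_1$, join the two outer legs by an edge. We get the complete graph with one edge doubled and a perfect matching of the other vertices removed. Its nonzero Laplacian eigenvalues are $n+2$ once, and $n$ and $n-2$ each $p-1$ times. Its degrees have product $n^2(n-2)^{n-2}$. Hence
$$Q_1\ge\frac{2(n+2)}{n^3}\Big(\frac n{n-2}\Big)^{p-1}\ge\frac{9(n+2)}{2n^3}.$$
The left side of Eq. (18) is thus at least $18(n-3)!!\,(n+2)/n^3$. For $n=6$ this is $2>(25/21)^3$. For $n=8$ it exceeds $5>(4/3)^5$. Each further increase of $n$ by 2 multiplies it by more than $3>(4/3)^2$. This proves Eqs. (18) and (16).

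By Eq. (16) we can choose $a<1$ so that the minimum in Eq. (15) is $m_1/\chi(1)$. Every diagram of $P_1$ except the direct one then has $\sum_im_{k_i}>2m_1$. Thus $g_1'=g_1^2(1+\eta_r)$ with $\eta_r=O(e^{-c2^r})$.

The mean length of a strand in $g_1^{(r)}$ obeys $L_{r+1}\le2L_r+Kn^r\eta_r$, with $L_0=1$. So $L_r/2^r\le\Lambda=1+K\sum_j(n/2)^j\eta_j<\infty$. Jensen's inequality gives $m(\delta)\le m(0)+\Lambda\delta$. By Eq. (7), $\ell\ge1/\Lambda$ for every $f>f_c$, and the transition is first order.

For the low temperature formula, let $K_0$ bound the number of terms in any of the recursions, and put $\tau=w^{-2}$. For $\zeta\le1$ we have $g_k^{(0)}\le\tau^{\mu(k)}$. As long as $g_p\le1$, Eq. (14) gives by induction
$$g_k^{(r)}\le\big[(K_0\tau)^{2^r}/K_0\big]^{\mu(k)},\qquad g_p'\le c_ng_p^n+K_0\tau.$$
For small $\tau$ the last bound preserves the interval $[0,g^*-2K_0\tau]$. Orbits starting there are bounded, so they have $z\le z_0$. Consequently $\zeta^p=g^*-O(\tau)$ at $z_0$.

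Since $g_1^{(r)}\ge z_0^{2^r}\ge(\tau^{p-1}/K)^{2^r}$, the strict case of Eq. (14) gives $\eta_r\le(K\tau)^{2^r}$. Therefore $\Lambda=1+O(\tau)$ and $m(0)=-\log z_0+O(\tau)$, which is Eq. (2). Finally, join the outer legs of the diagram with $k=p$ in pairs. Equation (19) gives $Q_p\ge2/n^2$, so $c_n=Q_p[(n-1)!!]^{n-1}>1$. This completes (D).

It remains to prove (E). We use the low temperature normalization, and start at $z=z_0$. The hypothesis on $\Delta$ means that $\vartheta\le\kappa^n$. A fully occupied cell of order 0 with $k$ strands has weight at most $K\kappa^{p-k}$, and a partly occupied one has weight $O(\vartheta)$. Cells without steps have weight at most 1. The second inequality in Eq. (14) gives by induction
$$\|W_k^{(r)}\|\le(K\kappa)^{(p-k)2^r}.$$
Hence $f_c>0$ for small $T$. As in the proof of (C), $g_p^{(r)}\ge g^*/2$ for all $r$.

The matching diagram contributes $c'g_p^{n-2}X^2$ to $X'$, where $c'$ is a positive integer. The spectral radius of $X^{(r)}$ therefore satisfies $\lambda_r\ge(\kappa/K)^{2^r}$. By the strict cases of Eq. (14), the diagrams of $W_k'$ which are neither direct nor matching contribute at most $\eta_r\lambda_r^{n-2k}$, where now $\eta_r=(K\kappa)^{2^r}$.

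Put $Y_r=X^{(r)}/\lambda_r$. Then $Y_{r+1}$ is $Y_r^2+O(\eta_r)$, normalized to spectral radius 1. As $T\to0$, $Y_0$ tends to a matrix $Y$ which is strictly positive on the (V,O) block and zero elsewhere. By Perron's theorem, $Y^{2^r}$ converges to a rank-one projector. We claim that
$$\sup_r\|Y_r-Y^{2^r}\|\to0\qquad(T\to0).$$
For bounded $r$ this is continuity. Near the projector, split $Y_r$ into the spectral projector of its simple eigenvalue 1 and a remainder. Squaring fixes the first and squares the second. The error changes each by $O(\eta_r)$, and $\sum_r\eta_r\to0$. This proves the claim.

In particular $\|X^{(r)}\|\le K\lambda_r$ and $\lambda_{r+1}\asymp\lambda_r^2$. So there is $b>0$ such that $\lambda_r\asymp\tau_r=e^{-b2^r}$, uniformly in $r$ and small $T$. Also $u$ and $e$ tend to $(1,0,0)$, so $u^TX^2e=o(\tau_r^2)$ uniformly in $r$.

Let $\bar A$ be $W_1$ contracted with $u$ at every index. It is the weight of one strand in an isolated cell, so $g_1\le\bar A\le Cg_1$. In a matching diagram each matched pair contributes $u^TX^2e$. Thus, for $r\ge1$,
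$$\bar A'=\bar A^2+c''g_p^2\,(u^TX^2e)^{p-1}+O(\eta_r\tau_r^{n-2}),\tag{20}$$
with $c''$ a positive integer.

Put $\bar U=\bar A/\tau_r^{p-1}$. Equation (20) gives $\bar U'=\bar U^2+o(1)$ as $T\to0$, uniformly in $r$. Every contribution to $\bar A^{(1)}$ contains a factor $\vartheta$, while $\tau_1\asymp\kappa^2$. Hence $\bar U^{(1)}=O(\kappa^2)$, and for small $T$ we have $\bar U\le1/4$ at every order $r\ge1$. Conversely, $g_1'\ge g_p^2g_{p-1}^{n-2}\ge c\tau_r^{n-2}$. At fixed small $T$, therefore,
$$g_1^{(r)}\asymp\tau_r^{p-1},\qquad m(0)=(p-1)b.$$

We now move away from $z_0$. A strand has at most $Kn^r$ steps, so Eq. (6) gives $m(\delta)\le m(0)+C2^{-r}(1+n^r\delta)$ for every $r$. Choosing $n^r\asymp1/\delta$ gives $m(\delta)-m(0)\le C\delta^{1/D_f}$.

For the opposite bound, fix a small $\varepsilon>0$ and an integer $I\ge1$ with $4^{-I}\le\varepsilon$. By Eq. (8) there is $t$ such that, for $\delta=tn^{-j}$ and large $j$, we have $g_p^{(r)}\le\varepsilon$ for $j\le r\le j+I$. All weights decrease with $\delta$, so the upper bounds obtained at $z_0$ remain valid, with the same $\tau_r$.

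Every matching diagram contains $g_p$. In this range of $r$ we therefore have $\bar U'\le\bar U/4+C\varepsilon$, and $\|W_k'\|\le C\varepsilon\tau_{r+1}^{p-k}$ for $2\le k<p$. Since $\|W_1\|\le C\bar A$, the quantity
$$\xi=\max_{1\le k\le p}\|W_k^{(r)}\|/\tau_r^{p-k}$$
is at most $C\varepsilon$ at order $j+I$, with $C$ independent of $\varepsilon$.

By Eq. (14), $\xi'\le K_0\xi^2$ whenever $\xi\le1$. Choose $\varepsilon$ so that $\log(K_0C\varepsilon)\le-1$. Iterating gives $m(\delta)\ge m(0)+2^{-j-I}$. Since $m$ is increasing, $m(\delta)-m(0)\asymp\delta^{1/D_f}$ for all small $\delta$. By Eq. (7), $\delta(f)\asymp(f-f_c)^{D_f}$. The function $\delta(f)$ is convex, so its derivative satisfies Eq. (3), and (E) is proved.

In conclusion, on these lattices the order of the transition reflects the cost of attaching a globule to the stretched chain. The transition is continuous when a diagram containing filled subcells keeps a finite share of the one-strand weight at all scales. This happens throughout the phase boundary in $d=3$, and at low temperature for slightly stiff chains in every odd $d\ge5$. When folds are forbidden in odd $d\ge5$, such diagrams are always negligible. The transition is then first order, as announced in Ref. [6], and reentrant. The absence of reentrance found in Ref. [7] is due to the restriction on the walks, since the ordinary walk on the same gasket has $f_c\simeq0.259\,T$ at low temperature. We have not settled the case $\Delta=0$ in odd $d\ge5$, and our arguments, which rely on finite ramification, do not apply to Euclidean lattices.
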